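\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cn}{{\cal N}}
\newcommand{\cc}{{\cal C}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Large-scale random-access networks with buffers:\\ the case of arbitrary interference constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The model is a carrier-sense (CSMA) network of $n$ nodes with infinite buffers. A node competes for the medium only while its buffer is non-empty. The sets of nodes that may transmit together form an arbitrary downward closed family, for example the independent sets of an arbitrary interference graph. We study the many-sources regime, in which the arrival and back-off rates of each node are of order $1/n$.

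Under Markov assumptions we find the stability region for large $n$. Up to an arbitrarily small change of the back-off rates, the network is stable exactly when its arrival rates are the throughputs of the saturated network with reduced back-off rates. Inside this region, the steady-state queue lengths are asymptotically independent and geometric, and the scaled waiting times are asymptotically exponential. These statements hold uniformly over all interference constraints. For networks with finitely many node classes, we also prove that the fixed point of the mean-field equation attracts every initial state with finite mean. Cecchi, Borst, van Leeuwaarden and Whiting established attraction and the steady-state limit for the complete interference graph, and left other graphs open.
\end{abstract}

\section{Introduction}

Wireless nodes that share a channel commonly coordinate by carrier sensing. A node waits for a random back-off time, and then transmits if this does not conflict with the transmissions in progress. When every node always has a packet to send, the network is called \emph{saturated}, and its stationary distribution has a product form \cite{BKMS87}. In practice buffers run empty, and a node with an empty buffer stops competing. This feedback destroys the product form and raises three questions.

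\begin{itemize}
\item For which arrival rates is the network stable?
\item What are the steady-state queue lengths and waiting times?
\item Can the answers be computed from the saturated network?
\end{itemize}

We answer these questions for networks of many nodes, each carrying a small share of the traffic. Let $\theta(\xi)$ be the throughput vector of the saturated network in which the back-off rate of node $i$ is multiplied by $\xi_i$, and let $\lambda$ be the vector of arrival rates. Informally, the {\bf main results} are the following (see Theorems~\ref{thm-stab}, \ref{thm-limit} and \ref{thm-ode}).

\begin{itemize}
\item If $\lambda=\theta(\xi)$ with all $\xi_i\le 1-\delta$, then a large network is stable. Conversely, if a large network is stable, then $\lambda=\theta(\xi)$ with all $\xi_i<1+\delta$.
\item Under the first condition, any fixed number of queues behave in steady state like independent $M/M/1$ queues with loads $\xi_i$.
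\item When the nodes form finitely many classes, the mean-field equation converges to its fixed point, for every interference graph.
\end{itemize}

Some comments on the results and the method are in order.

\begin{itemize}
\item The first two results require no symmetry, no class structure and no limiting graph. All nodes may have different parameters. The constraints need not be pairwise, so they may come from a signal-to-interference condition.

\item The plan of the proof is taken from Stolyar's analysis of pull-based load distribution \cite{St15}. There, queues are allowed to be infinite, instability is shown to make some queues infinite, and this is shown to contradict the conservation of flow. The same conservation law turns a one-sided comparison with an auxiliary system into an equality, which identifies the steady-state limit. We follow this plan, but use no result of \cite{St15}.

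\item In \cite{St15} the one-sided comparison is based on monotone coupling. Our process is not monotone: a backlog at one node hurts its neighbors, and thereby helps their neighbors. We obtain the comparison from an entropy balance for a small random sample of queues (Lemma~\ref{lem-entropy}), combined with the monotonicity of the map $\theta$ as a gradient (Lemma~\ref{lem-gradient}).
\end{itemize}

The stability of buffered random-access systems has a long history, in which comparison with partly saturated systems is a standard tool; see \cite{Sz94}. For slotted Aloha, which is monotone, the stability region with many users was found in \cite{BMP12}. For CSMA, paper \cite{VBLP10} gives the exact condition when all nodes interfere with each other, and shows the difficulties that arise for other graphs. The condition $\lambda=\theta(\xi)$, $\xi<1$, was proposed in \cite{LK16} on the basis of a product-form description of the unsaturated network. The invertibility of $\theta$, which comes from the convexity of the log-partition function, is known from \cite{JW10,VJLB11}.

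The closest work is that of Cecchi, Borst, van Leeuwaarden and Whiting \cite{CBLW16,CBLW21}, who introduced the regime considered here for finitely many node classes. For an arbitrary graph on the classes, they proved a mean-field limit on finite time intervals and characterized its fixed point. They proved attraction to the fixed point, and the interchange of the mean-field and steady-state limits, for the complete graph. A spatial version of the model is considered in \cite{CBLW18}. To our knowledge, attraction, the interchange of limits, and even the stability of the large finite network have remained open for general graphs.

Two further ingredients are borrowed. Relative entropy is a familiar Lyapunov function for mean-field equations of Gibbs type; see \cite{BDFR15}. The fact that conditioning on a few random coordinates nearly removes pairwise correlations is the ``pinning lemma'' of \cite{Mo08,BRS11}. A different way to prove large-scale stability without monotonicity, for an auto-scaling model, is given in \cite{MS19}.

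\subsection{Basic notation}

We write $\Z_+$ for the non-negative integers, $\ind\{\cdot\}$ for an indicator, and $e_i$ for the $i$-th unit vector. For a vector $Q$ and an index set $I$, we put $Q_I=(Q_i,\,i\in I)$. The law of a random element $X$ is $Dist[X]$. For a signed measure on a countable set, $\|\cdot\|$ is the $\ell^1$ norm. The geometric law with parameter $\rho\in(0,1)$ is $G_\rho(q)=(1-\rho)\rho^q$, $q\in\Z_+$. The letter $C$ denotes positive constants that depend only on the constant $K$ of Section~\ref{sec-regime}, and may change from line to line.

\subsection{Paper organization}

Section~\ref{sec-model} contains the model and the results. Section~\ref{sec-compact} allows infinite queues and derives the conservation and averaging properties. The entropy inequality is proved in Section~\ref{sec-entropy}, and is turned into a comparison with the saturated network in Section~\ref{sec-compare}. Sections~\ref{sec-proof-stab}, \ref{sec-proof-limit} and \ref{sec-proof-ode} prove the three theorems. Section~\ref{sec-concl} concludes.

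\section{Model and main results}
\label{sec-model}

\subsection{Model structure}

{\bf Nodes and interference.} The set of nodes is $\cn=\{1,\dots,n\}$. The sets of nodes that can transmit simultaneously form a family $\Omega$. It contains every singleton and is closed under taking subsets. Let $A\in\Omega$ be the set of currently transmitting nodes, and put
$$
F_i=F_i(A)=\ind\{i\notin A,\ A\cup\{i\}\in\Omega\}.
$$
Thus $F_i=1$ means that node $i$ is free to start a transmission.

{\bf Buffers.} Let $Q_i$ be the number of packets at node $i$, excluding a packet in transmission, and let $B_i=\ind\{Q_i>0\}$. Each buffer is served in the order of arrival.

{\bf Dynamics.} Node $i$ has three Poisson clocks, and all clocks are independent.
\begin{itemize}
\item The \emph{arrival} clock has rate $\lambda_i$. At a ring, $Q_i$ increases by one.
\item The \emph{back-off} clock has rate $\nu_i$. At a ring, if $B_iF_i=1$, then $Q_i$ decreases by one and $i$ joins $A$.
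\item The \emph{completion} clock has rate $\mu_i$. At a ring, if $i\in A$, then $i$ leaves $A$.
\end{itemize}
The process $(Q,A)$ is an irreducible Markov chain on $\Z_+^n\times\Omega$. The network is \emph{stable} if this chain is positive recurrent.

\subsection{Asymptotic regime}
\label{sec-regime}

A constant $K\ge2$ is fixed throughout. We consider all networks such that
\begin{equation}\label{eq-regime}
n\lambda_i,\ \ n\nu_i,\ \ \mu_i\ \in\ [1/K,\,K],\qquad i\in\cn,
\end{equation}
and we let $n\to\infty$. Nothing further is assumed about $\Omega$, and networks of different sizes need not be related. With $\sigma_i=\nu_i/\mu_i$, we have $\sum_i\nu_i\le K$ and $\sum_i\sigma_i\le K^2$.

\subsection{The saturated network}

For $y\in[0,\infty)^n$, consider the network in which buffers never empty and node $i$ has back-off rate $\nu_iy_i$. Its activity process is reversible with respect to
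$$
P_y(A)=\frac1{Z(y)}\prod_{j\in A}\sigma_jy_j,\qquad Z(y)=\sum_{A\in\Omega}\prod_{j\in A}\sigma_jy_j .
$$
The probability that node $i$ is free, and its throughput, are
\begin{equation}\label{eq-theta}
\phi_i(y)=\sum_{A\in\Omega}F_i(A)P_y(A),\qquad
\theta_i(y)=\nu_iy_i\phi_i(y)=\mu_iP_y\{i\in A\}.
\end{equation}
Since $Z(y)\le\exp(\sum_j\sigma_jy_j)$,
\begin{equation}\label{eq-phi-low}
\phi_i(y)\ge P_y(\emptyset)\ge e^{-2K^2},\qquad y\in[0,2]^n .
\end{equation}
Also, $\theta_i(\xi)=\lambda_i$ implies $\xi_i\ge\lambda_i/\nu_i\ge K^{-2}$. The following fact is standard.

\begin{lem}\label{lem-gradient}
For $y,\xi\in(0,\infty)^n$,
$$
\sum_i\frac1{\mu_i}\,\big(\theta_i(y)-\theta_i(\xi)\big)\log\frac{y_i}{\xi_i}\ \ge\ \|P_y-P_\xi\|^2 .
$$
In particular, the equation $\theta(\xi)=\lambda$ has at most one solution.
\end{lem}

\begin{proof}
Up to an additive constant, $\log(P_y(A)/P_\xi(A))$ equals $\sum_{j\in A}\log(y_j/\xi_j)$. By \eqref{eq-theta}, the left side is therefore the sum of the two relative entropies of $P_y$ and $P_\xi$ with respect to each other. Each is at least $\frac12\|P_y-P_\xi\|^2$ by Pinsker's inequality. Finally, $P_y$ determines $y$, because $P_y(\{i\})/P_y(\emptyset)=\sigma_iy_i$.
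\end{proof}

\subsection{Main results}

Our first result describes the stability region.

\begin{thm}\label{thm-stab}
For each $\delta\in(0,1)$ there is $n_0=n_0(K,\delta)$ such that the following holds for every network that satisfies \eqref{eq-regime} and has $n\ge n_0$ nodes.

(i) If $\lambda=\theta(\xi)$ for some $\xi\in(0,1-\delta]^n$, then the network is stable.

(ii) If the network is stable, then $\lambda=\theta(\xi)$ for some $\xi\in(0,1+\delta)^n$.
\end{thm}

Our second result describes the steady state. Let $W_i$ be the steady-state time from the arrival of a packet at node $i$ to the start of its transmission.

\begin{thm}\label{thm-limit}
Fix $\delta\in(0,1)$ and $k\ge1$. Consider the networks that satisfy \eqref{eq-regime} and the hypothesis of Theorem~\ref{thm-stab}(i), in steady state. As $n\to\infty$, uniformly over these networks,
\begin{equation}\label{eq-limit-q}
\max_{I\subset\cn,\ |I|=k}\ \Big\|Dist[Q_I]-\bigotimes_{i\in I}G_{\xi_i}\Big\|\to0,
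\end{equation}
\begin{equation}\label{eq-limit-w}
\max_{i\in\cn}\ \sup_{x\ge0}\ \Big|\pr\{\lambda_iW_i>x\}-e^{-x(1-\xi_i)/\xi_i}\Big|\to0 .
\end{equation}
\end{thm}

\subsection{Networks with finitely many classes}
\label{sec-classes}

We now specialize to the model of \cite{CBLW16,CBLW21}. There is a finite graph on a set $\cc$ of classes. Class $c$ has $\beta_cn$ nodes, where $\beta_c>0$, $\sum_c\beta_c=1$, and $n$ is such that these numbers are integers. Each node of class $c$ has rates $\lambda_c/n$, $\nu_c/n$ and $\mu_c$, with fixed positive $\lambda_c,\nu_c,\mu_c$. Two nodes interfere if their classes are equal or adjacent.

Suppose $y$ is constant on classes. Under $P_y$, the set of active classes is a random independent set, with weights $\prod_c\beta_c\nu_cy_c/\mu_c$. In this subsection and in Section~\ref{sec-proof-ode}, $P_y$ denotes the law of that set. Let $\phi_c(y)$ be the probability that neither $c$ nor any of its neighbors is active, and let $\theta_c(y)=\nu_cy_c\phi_c(y)$. The equation for $\xi$ becomes
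\begin{equation}\label{eq-class-fp}
\theta_c(\xi)=\lambda_c,\qquad c\in\cc,
\end{equation}
which does not involve $n$.

\begin{cor}\label{cor-class}
If \eqref{eq-class-fp} has a solution in $(0,1)^{\cc}$, then the network is stable for all large $n$, and the steady-state fraction of class-$c$ nodes with queue length $q$ converges in probability to $G_{\xi_c}(q)$. If \eqref{eq-class-fp} has no solution in $(0,1]^{\cc}$, then the network is unstable for all large $n$.
\end{cor}

\begin{proof}
By uniqueness and symmetry, a solution of the node-level equation is constant on classes. So the assertions about stability follow from Theorem~\ref{thm-stab} with $\delta$ small enough. The convergence follows from \eqref{eq-limit-q} with $k=2$ and Chebyshev's inequality.
\end{proof}

On the time scale $nt$, the fraction $x_{c,q}$ of class-$c$ nodes with queue length $q$ has the mean-field limit \cite{CBLW21}
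\begin{equation}\label{eq-ode}
\frac{d}{dt}x_{c,q}=\lambda_c\,(x_{c,q-1}-x_{c,q})+\nu_c\phi_c(y)\,\big(x_{c,q+1}-\ind\{q>0\}\,x_{c,q}\big),
\end{equation}
where $x_{c,-1}=0$ and $y_c=1-x_{c,0}$. Our third result concerns this equation.

\begin{thm}\label{thm-ode}
Suppose \eqref{eq-class-fp} has a solution $\xi\in(0,1)^{\cc}$. If each $x_c(0)$ is a probability distribution with finite mean, then $\|x_c(t)-G_{\xi_c}\|\to0$ as $t\to\infty$, for every $c$.
\end{thm}

\section{The process in the compactified state space}
\label{sec-compact}

\subsection{Infinite queues. Rate conservation}

As in \cite{St15}, we let each $Q_i$ take values in the one-point compactification $\Z_+\cup\{\infty\}$. An infinite queue stays infinite and has $B_i=1$. The state space is now countable and compact. The generator is a bounded operator on continuous functions, so the process is Feller.

\begin{definition}
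For $S\subseteq\cn$, a stationary distribution of the compactified process is \emph{of type $S$} if, with probability one, $Q_i=\infty$ exactly for $i\in S$.
\end{definition}

The set of infinite queues never changes. Hence every stationary distribution is a mixture of distributions of the various types. Those of type $\emptyset$ are the stationary distributions of the original process.

Until the end of Section~\ref{sec-compare}, $(Q,A)$ has a stationary distribution of some type $S$. For $i\notin S$, balancing the flows between the levels $q$ and $q+1$ gives
\begin{equation}\label{eq-level}
\lambda_i\,\pr\{Q_i=q\}=\nu_i\,\pr\{Q_i=q+1,\ F_i=1\}.
\end{equation}
Summation over $q$ gives the conservation law
\begin{equation}\label{eq-conserv}
\lambda_i=\nu_i\,\E[B_iF_i],\qquad i\notin S .
\end{equation}
Similarly, $\mu_i\pr\{i\in A\}=\nu_i\E[B_iF_i]\le\nu_i$ for every $i$. Therefore $\E|A|\le K^2$.

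\subsection{Averaging}

The active set changes on the time scale $1$, while a given queue changes on the time scale $n$. We need the following consequence, in which $\phi_i(B)$ is the function \eqref{eq-theta} evaluated at the random vector $B=(B_j)$.

\begin{lem}\label{lem-avg}
There are numbers $\eta_n(k)$, depending only on $K,n,k$, non-decreasing in $k$, and tending to $0$ as $n\to\infty$, with the following property. For every node $i$, every set $J$ of at most $k$ nodes, and every function $g$ with $|g|\le1$,
$$
\big|\E\big[g(Q_J)\,(F_i-\phi_i(B))\big]\big|\le\eta_n(k).
$$
\end{lem}

\begin{proof}
Run the stationary process on $[0,T]$. Using the same clocks, define two processes $A'$ and $A''$ that obey the rules for $A$, but with $B$ frozen at $B(0)$. Let $A'(0)=A(0)$. Given the initial state, let $A''(0)$ have law $P_{B(0)}$, independently of the clocks. Then $A''(T)$ also has conditional law $P_{B(0)}$.

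The processes $A$ and $A'$ agree on $[0,T]$ unless a back-off ring at some node is preceded by an arrival or back-off ring at the same node. This has probability at most $\sum_j\nu_j(\lambda_j+\nu_j)T^2/2\le K^2T^2/n$.

The processes $A'$ and $A''$ agree from the first time at which $U=A'\cup A''$ is empty. The size $|U|$ increases by one at rate at most $K$, and decreases by one at rate at least $|U|/K$. It is thus dominated by an $M/M/\infty$ queue whose parameters depend only on $K$. Moreover $\E|U(0)|\le2K^2$. So $\pr\{A'(T)\ne A''(T)\}\le\kappa(T)$, where $\kappa$ depends only on $K$ and $\kappa(T)\to0$ as $T\to\infty$.

Finally, $\pr\{Q_J(T)\neq Q_J(0)\}\le 2kKT/n$. Therefore $\E[g(Q_J(T))F_i(A(T))]$ differs from
$$
\E[g(Q_J(0))F_i(A''(T))]=\E[g(Q_J(0))\,\phi_i(B(0))]
$$
by at most $4kKT/n+K^2T^2/n+\kappa(T)$. Take $T=n^{1/4}$.
\end{proof}

\section{Entropy balance for a sample of queues}
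\label{sec-entropy}

Fix $\epsilon\in(0,1/e)$. For $I\subseteq\cn$, define random vectors, which are functions of $Q_I$, by
$$
y^I_j=\E[B_j\mid Q_I],\qquad z^I_j=\max\{y^I_j,\epsilon\},\qquad j\in\cn .
$$
Note that $z^I_j=1$ for $j\in S$. Put
$$
\Delta(I)=\max_{i}\E\big|\phi_i(B)-\phi_i(z^I)\big| .
$$
We first show that $\Delta(I)$ is small for a random set $I$ of bounded size. We then show that stationarity imposes a one-sided constraint on $z^I$.

\subsection{Conditioning on a few queues}

Let $i_1,i_2,\dots$ be independent nodes, independent of $(Q,A)$, with common law
$$
\alpha_j=\frac{1/\mu_j}{\sum_\ell1/\mu_\ell}\le\frac{K^2}{n}.
$$
This choice will produce the weights $1/\mu_i$ of Lemma~\ref{lem-gradient}. Let $I_k=\{i_1,\dots,i_k\}$, with $I_0=\emptyset$, and let $L=\lceil\epsilon^{-4}\rceil$.

\begin{lem}\label{lem-pin}
There is a non-random $k\in\{0,\dots,L-1\}$ such that $\E\,\Delta(I_k)\le C\epsilon$.
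\end{lem}

\begin{proof}
{\em Step 1 (the pinning argument of \cite{Mo08,BRS11}).} For a fixed set $I$, let
$$
\gamma(I)=\sum_{j,\ell}\alpha_j\alpha_\ell\,\E\big[\Cov(B_j,B_\ell\mid Q_I)^2\big],\qquad
m(I)=\sum_j\alpha_j\,\E\big[(y_j^I)^2\big]\in[0,1].
$$
We have $\Cov(B_j,B_\ell\mid Q_I)=\E[(y_j^{I\cup\{\ell\}}-y_j^I)B_\ell\mid Q_I]$. By the Cauchy--Schwarz inequality and the orthogonality of martingale increments,
$$
\gamma(I)\le\sum_{j,\ell}\alpha_j\alpha_\ell\,\E\big(y_j^{I\cup\{\ell\}}-y_j^I\big)^2=\sum_\ell\alpha_\ell\, m(I\cup\{\ell\})-m(I).
$$
Thus $\E\gamma(I_k)\le\E m(I_{k+1})-\E m(I_k)$. Summing over $k<L$, we find $k$ with $\E\gamma(I_k)\le1/L\le\epsilon^4$.

{\em Step 2.} We show that $\Delta(I)\le C(\gamma(I)^{1/4}+\epsilon)$ for every fixed $I$. With Step 1 and Jensen's inequality, this proves the lemma.

For non-random numbers $f_j\in[-1,1]$, expanding the square gives
\begin{equation}\label{eq-linear}
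\E\Big(\sum_j\alpha_jf_j(B_j-y_j^I)\Big)^2\le\sum_{j,\ell}\alpha_j\alpha_\ell\,\E\big|\Cov(B_j,B_\ell\mid Q_I)\big|\le\gamma(I)^{1/2}.
\end{equation}
For a function $H:\Omega\to[0,1]$, let
$$
Z_H(x)=\sum_{A\in\Omega}H(A)\prod_{j\in A}\sigma_jx_j
=\sum_{d\ge0}\frac1{d!}\sum_{j_1,\dots,j_d}H(j_1,\dots,j_d)\prod_{a=1}^d\sigma_{j_a}x_{j_a}.
$$
In the last expression, $H$ is zero on tuples that have a repetition or do not form a set in $\Omega$. In each product, replace $x$ by $x'$ one factor at a time. For $x,x'\in[0,1]^n$ this gives
$$
|Z_H(x)-Z_H(x')|\le\sum_{d\ge1}\frac1{(d-1)!}\sum_{j_2,\dots,j_d}\sigma_{j_2}\cdots\sigma_{j_d}
\Big|\sum_jH(j,j_2,\dots,j_d)\,\sigma_j\,(x_j-x_j')\Big| .
$$
We have $\sigma_j\le K^2\alpha_j$ and $\sum_j\sigma_j\le K^2$. Applying \eqref{eq-linear} to each inner sum,
$$
\E|Z_H(B)-Z_H(y^I)|\le K^2e^{K^2}\gamma(I)^{1/4}.
$$
The same expansion gives $|Z_H(y^I)-Z_H(z^I)|\le K^2e^{K^2}\epsilon$. Finally, $\phi_i=Z_{F_i}/Z$, where $Z_{F_i}\le Z$ and $Z\ge1$. Hence
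$$
|\phi_i(x)-\phi_i(x')|\le|Z_{F_i}(x)-Z_{F_i}(x')|+|Z(x)-Z(x')|,
$$
and the claim follows.
\end{proof}

\subsection{The entropy inequality}

For a node $i$ and a set $I$, define
$$
h(i,I)=\E\big[(\theta_i(z^I)-\lambda_i)\log z_i^I\big].
$$
Then $h(i,I)=0$ for $i\in S$. Since $\lambda_i$ and $\theta_i(z^I)$ both lie in $[0,K/n]$,
\begin{equation}\label{eq-h-bound}
|h(i,I)|\le (K/n)\log(1/\epsilon).
\end{equation}

\begin{lem}\label{lem-entropy}
For every set $J$ of at most $L$ nodes,
$$
\sum_{i\in J}h(i,J\setminus\{i\})\le\frac Cn\log\frac1\epsilon\ \sum_{i\in J}\Big(\epsilon+\eta_n(L)+\Delta(J\setminus\{i\})\Big).
$$
\end{lem}

\begin{proof}
The coordinates of $Q_J$ in $S$ are constant, so we identify $Q_J$ with a vector in $\Z_+^{J\setminus S}$. If $J\subseteq S$, there is nothing to prove. Let $p(q)=\pr\{Q_J=q\}$. Every value $q$ can be reached from every state, so $p(q)>0$. For $i\in J\setminus S$, put
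$$
r_i(q)=\frac{p(q+e_i)}{p(q)},\qquad \psi_i(q)=\E[F_i\mid Q_J=q],\qquad d_i(q)=\nu_i\,p(q+e_i)\,\psi_i(q+e_i).
$$
The stationary flow from $q$ to $q+e_i$ is $\lambda_ip(q)$, and the reverse flow is $d_i(q)$.

{\em Step 1.} We claim that
\begin{equation}\label{eq-entropy-id}
\sum_{i\in J\setminus S}\ \sum_q\big[\lambda_ip(q)\log r_i(q)-d_i(q)\log r_i(q)\big]=0,
\end{equation}
with all series absolutely convergent. For $M>0$, the function $f_M=\max\{\log p,-M\}$ is bounded. By stationarity, \eqref{eq-entropy-id} holds with $f_M(q+e_i)-f_M(q)$ in place of $\log r_i(q)$. This difference has the sign of $\log r_i(q)$ or vanishes, and its modulus increases to $|\log r_i(q)|$ as $M\to\infty$. By monotone convergence, the positive terms and the negative terms of \eqref{eq-entropy-id} have the same total modulus. That total is finite, because $\log u\le u$ gives
$$
\lambda_ip(q)\log r_i(q)\le\lambda_ip(q+e_i),\qquad -d_i(q)\log r_i(q)\le\nu_ip(q).
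$$

{\em Step 2.} Fix $i\in J\setminus S$, and let $I=J\setminus\{i\}$. Abbreviate
$$
y=y_i^I,\qquad z=z_i^I,\qquad \varphi=\phi_i(z^I).
$$
These are functions of $q$ that do not depend on $q_i$.

For the upward flow, we use $\log r_i\le\log z+r_i/z-1$. Since $\sum_qp(q+e_i)/z=\E[B_i/z]=\E[y/z]\le1$,
\begin{equation}\label{eq-up}
\sum_q\lambda_ip(q)\log r_i(q)\le\lambda_i\,\E\log z .
\end{equation}

For the downward flow, write $\psi=\psi_i(q+e_i)$. If $\psi>0$, the inequality $\log u\le u-1$ with $u=z\varphi/(\psi r_i)$ gives
$$
-d_i(q)\log r_i(q)\le d_i(q)\Big(\log\frac1z-1+\log\frac\psi\varphi\Big)+\nu_i\,p(q)\,z\varphi .
$$
If $\psi=0$, this is trivially true, with $0\log0=0$. Summing over $q$, and writing $\Psi=\psi_i(Q_J)$,
\begin{equation}\label{eq-down0}
-\sum_qd_i(q)\log r_i(q)\le\nu_i\,\E\Big[B_i\Psi\Big(\log\frac1z-1\Big)+B_i\Psi\log\frac\Psi\varphi+z\varphi\Big].
\end{equation}

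We now simplify the right side. Lemma~\ref{lem-avg}, with $g$ the sign of $\Psi-\E[\phi_i(B)\mid Q_J]$, shows that this difference has mean modulus at most $\eta_n(L)$. Since $\varphi$ is a function of $Q_J$, it follows that
$$
\E|\Psi-\varphi|\le\eta_n(L)+\Delta(I).
$$
By \eqref{eq-phi-low}, $\Psi\log(\Psi/\varphi)\le\Psi(\Psi-\varphi)/\varphi\le C|\Psi-\varphi|$. In the first term on the right of \eqref{eq-down0}, the factor $\log(1/z)-1$ has modulus at most $\log(1/\epsilon)$. In that term, we replace $\Psi$ by $\varphi$. We then replace $B_i$ by $y$, which is exact by conditioning on $Q_I$. Finally we replace $y$ by $z$, using $|y-z|\le\epsilon$. The contributions $-z\varphi$ and $z\varphi$ cancel, and $\nu_iz\varphi=\theta_i(z^I)$. We obtain
\begin{equation}\label{eq-down}
-\sum_qd_i(q)\log r_i(q)\le-\E\big[\theta_i(z^I)\log z\big]+C\nu_i\log\frac1\epsilon\,\big(\epsilon+\eta_n(L)+\Delta(I)\big).
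\end{equation}
Substituting \eqref{eq-up} and \eqref{eq-down} into \eqref{eq-entropy-id} completes the proof.
\end{proof}

From now on $k$ is the number given by Lemma~\ref{lem-pin}, and $z=z^{I_k}$. Expectations involving $z$ are taken over both the state and the sample. Put
$$
\mathcal E(\epsilon,n)=\log\frac1\epsilon\,\Big(\epsilon+\eta_n(L)+\frac{L^2}n\Big).
$$
This quantity tends to zero if first $n\to\infty$ and then $\epsilon\to0$.

\begin{cor}\label{cor-entropy}
$\displaystyle\ \sum_{i\in\cn}\frac1{\mu_i}\,\E\big[(\theta_i(z)-\lambda_i)\log z_i\big]\le C\,\mathcal E(\epsilon,n)$.
\end{cor}

\begin{proof}
Let $D$ be the event that $i_1,\dots,i_{k+1}$ are distinct, so that $\pr(D^c)\le K^2L^2/n$. On $D$, apply Lemma~\ref{lem-entropy} to $J=I_{k+1}$, and take expectations. By exchangeability, the $k+1$ terms on each side have equal means. With Lemma~\ref{lem-pin}, this gives
$$
\E\big[h(i_{k+1},I_k);\,D\big]\le\frac Cn\log\frac1\epsilon\,\big(\epsilon+\eta_n(L)\big).
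$$
By \eqref{eq-h-bound}, we may drop the restriction to $D$ and obtain
$$
\sum_i\alpha_i\,\E h(i,I_k)=\E h(i_{k+1},I_k)\le (C/n)\,\mathcal E(\epsilon,n).
$$
Multiply by $\sum_\ell1/\mu_\ell\le Kn$.
\end{proof}

\section{Comparison with the saturated network}
\label{sec-compare}

Corollary~\ref{cor-entropy} and Lemma~\ref{lem-gradient} bound nearly the same sum from opposite sides. The two sums differ by a weighted rate of flow, which the conservation law controls. This yields the key lemma.

\begin{lem}\label{lem-key}
There is a sequence $\omega_n\to0$, depending only on $K$, with the following property. Let $\xi\in[K^{-2},2]^n$ be such that, for each $i$,
\begin{equation}\label{eq-kkt}
\text{either}\quad\theta_i(\xi)=\lambda_i,\qquad\text{or}\quad\theta_i(\xi)<\lambda_i\ \text{ and }\ \xi_i\ge1 .
\end{equation}
Suppose a stationary distribution of type $S$ satisfies
\begin{equation}\label{eq-drift}
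\sum_{i\in S}\frac1{\mu_i}\log\frac1{\xi_i}\ \big(\lambda_i-\nu_i\,\E F_i\big)\ \ge\ 0 .
\end{equation}
(This is automatic for $S=\emptyset$.) Then, for every node $i$, every set $J$ of at most $\ell$ nodes, and every $g$ with $|g|\le1$,
\begin{equation}\label{eq-key}
\big|\E\big[g(Q_J)\,(F_i-\phi_i(\xi))\big]\big|\le\omega_n+\eta_n(\ell).
\end{equation}
\end{lem}

\begin{proof}
Since $z_i\le1$, condition \eqref{eq-kkt} implies $(\theta_i(\xi)-\lambda_i)\log(z_i/\xi_i)\ge0$. Hence, by Lemma~\ref{lem-gradient},
\begin{equation}\label{eq-two-sums}
\E\|P_z-P_\xi\|^2\le\sum_i\frac1{\mu_i}\E\big[(\theta_i(z)-\lambda_i)\log z_i\big]
+\sum_i\frac1{\mu_i}\log\frac1{\xi_i}\,\big(\E\theta_i(z)-\lambda_i\big).
\end{equation}
The first sum is at most $C\mathcal E(\epsilon,n)$ by Corollary~\ref{cor-entropy}.

For the second sum, recall that $\E\theta_i(z)=\nu_i\E[z_i\phi_i(z)]$. We make three replacements in $\E[z_i\phi_i(z)]$. Replacing $z_i$ by $y_i^{I_k}$, and then by $B_i$, costs at most $\epsilon$. Replacing $\phi_i(z)$ by $\phi_i(B)$ costs at most $C\epsilon$, by Lemma~\ref{lem-pin}. Replacing $\phi_i(B)$ by $F_i$ costs at most $\eta_n(1)$, by Lemma~\ref{lem-avg}. Since $|\log\xi_i|\le C$ and $\sum_i\sigma_i\le K^2$, the second sum is at most
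$$
\sum_i\frac1{\mu_i}\log\frac1{\xi_i}\,\big(\nu_i\E[B_iF_i]-\lambda_i\big)+C\,\mathcal E(\epsilon,n).
$$
The terms with $i\notin S$ vanish by \eqref{eq-conserv}. The terms with $i\in S$ have a non-positive sum by \eqref{eq-drift}.

Thus $\E\|P_z-P_\xi\|^2\le C\mathcal E(\epsilon,n)$. As $|\phi_i(z)-\phi_i(\xi)|\le\|P_z-P_\xi\|$, Lemma~\ref{lem-pin} gives
$$
\max_i\E|\phi_i(B)-\phi_i(\xi)|\le C\big(\epsilon+\mathcal E(\epsilon,n)^{1/2}\big).
$$
Let $\omega_n$ be the infimum of the right side over $\epsilon\in(0,1/e)$. It depends only on $K$ and $n$, and tends to zero. Now \eqref{eq-key} follows from Lemma~\ref{lem-avg}.
\end{proof}

It is important that \eqref{eq-key} holds for every node, and not only for most nodes. An unstable network may have just one growing queue.

\section{Proof of Theorem~\ref{thm-stab}}
\label{sec-proof-stab}

\subsection{Instability characterization}

In this subsection the network is fixed.

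\begin{lem}\label{lem-unstable}
Suppose the network is not stable, and let $w_i>0$, $i\in\cn$. Then there are a non-empty set $S$ and a stationary distribution of type $S$ under which
$$
\sum_{i\in S}w_i\,(\lambda_i-\nu_i\,\E F_i)\ge0 .
$$
\end{lem}

\begin{proof}
Start the process from $Q=0$, $A=\emptyset$. By compactness, the averages $T^{-1}\int_0^TDist[(Q,A)(t)]\,dt$ converge weakly to some $\pi$ along a sequence $T\to\infty$. By the Feller property, $\pi$ is stationary.

The original chain is irreducible and not positive recurrent, so the probability of each of its states tends to zero. Each such state is an isolated point of the compactified space, and there are countably many of them. Hence $\pi$ gives them total mass zero, and is a mixture of stationary distributions of non-empty types.

For every $T$,
$$
0\le\frac1T\,\E\sum_iw_iQ_i(T)=\frac1T\int_0^T\sum_iw_i\big(\lambda_i-\nu_i\E[B_i(t)F_i(t)]\big)\,dt .
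$$
The functions $B_iF_i$ are continuous. Therefore $\sum_iw_i(\lambda_i-\nu_i\E[B_iF_i])\ge0$ under $\pi$, and hence under at least one component of the mixture. If that component has type $S$, then the terms with $i\notin S$ vanish by \eqref{eq-conserv}, while $B_i=1$ for $i\in S$.
\end{proof}

\subsection{Completion of the proof}

Choose $n_0$ so that
\begin{equation}\label{eq-n0}
\omega_n+\eta_n(1)<\delta e^{-2K^2}\qquad\text{for all } n\ge n_0 .
\end{equation}
By \eqref{eq-phi-low} and \eqref{eq-key} with $g=1$, whenever Lemma~\ref{lem-key} applies and $n\ge n_0$, we have
\begin{equation}\label{eq-sandwich}
(1-\delta)\phi_i(\xi)<\E F_i<(1+\delta)\phi_i(\xi),\qquad i\in\cn .
\end{equation}

{\em Part (i).} Suppose the network is not stable. The weights $w_i=\mu_i^{-1}\log(1/\xi_i)$ are positive. Lemma~\ref{lem-unstable} provides a non-empty set $S$ and a stationary distribution of type $S$ that satisfies \eqref{eq-drift}. So Lemma~\ref{lem-key} applies. By \eqref{eq-sandwich}, for every $i$,
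$$
\lambda_i=\nu_i\xi_i\phi_i(\xi)\le(1-\delta)\nu_i\phi_i(\xi)<\nu_i\,\E F_i .
$$
Every term of \eqref{eq-drift} is therefore negative, which is a contradiction.

{\em Part (ii).} Consider the function
$$
x\mapsto\sum_i\frac{\lambda_i}{\mu_i}\log x_i-\log Z(x),\qquad x\in(0,1+\delta]^n .
$$
It tends to $-\infty$ when any coordinate tends to zero, so it attains its maximum at some $\xi$. Its derivative with respect to $\log x_i$ is $(\lambda_i-\theta_i(x))/\mu_i$. Thus $\theta_i(\xi)\le\lambda_i$, with equality unless $\xi_i=1+\delta$. In particular, $\xi\in[K^{-2},2]^n$ and \eqref{eq-kkt} holds.

If the network is stable, Lemma~\ref{lem-key} applies to its stationary distribution, with $S=\emptyset$. By \eqref{eq-conserv} and \eqref{eq-sandwich},
$$
\nu_i\xi_i\phi_i(\xi)=\theta_i(\xi)\le\lambda_i\le\nu_i\,\E F_i<(1+\delta)\nu_i\phi_i(\xi).
$$
Hence $\xi_i<1+\delta$ for all $i$, and consequently $\theta(\xi)=\lambda$. \qed

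\section{Proof of Theorem~\ref{thm-limit}}
\label{sec-proof-limit}

Take any sequence of networks as in the theorem, with $n\to\infty$, and any $k$ distinct nodes in each. Label these nodes $1,\dots,k$. It suffices to prove both assertions along a subsequence. We may therefore assume that
$$
n\lambda_i\to a_i\in[1/K,K],\qquad \xi_i\to\rho_i\in[K^{-2},1-\delta],\qquad i\le k .
$$
Then $n\nu_i\phi_i(\xi)=n\lambda_i/\xi_i\to a_i/\rho_i$. Lemma~\ref{lem-key} applies with $S=\emptyset$.

{\em Marginal distributions.} Using \eqref{eq-key} in \eqref{eq-conserv} and \eqref{eq-level}, we get
$$
\pr\{Q_i>0\}\to\rho_i,\qquad \pr\{Q_i=q+1\}-\rho_i\,\pr\{Q_i=q\}\to0 .
$$
By induction on $q$, $\pr\{Q_i=q\}\to G_{\rho_i}(q)$. In particular, the vectors $X=(Q_1,\dots,Q_k)$ are tight in $\Z_+^k$.

{\em Joint distribution.} For every bounded function $f$ on $\Z_+^k$, stationarity gives
$$
\sum_{i\le k}\E\Big[n\lambda_i\big(f(X+e_i)-f(X)\big)+n\nu_iB_iF_i\big(f(X-e_i)-f(X)\big)\Big]=0 .
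$$
By \eqref{eq-key}, replacing $F_i$ by $\phi_i(\xi)$ changes the left side by $o(1)$. Every limit law of $X$ is thus stationary for $k$ independent $M/M/1$ queues with arrival rates $a_i$ and service rates $a_i/\rho_i$. It must equal $\bigotimes_iG_{\rho_i}$. On a countable space, pointwise convergence of probability distributions implies convergence in $\|\cdot\|$. This proves \eqref{eq-limit-q}.

{\em Waiting times.} We use the distributional Little's law \cite{HN71}, whose argument is as follows. While a tagged packet waits at node $i$, we have $B_i=1$ regardless of later arrivals at that node. So these arrivals are independent of $W_i$. When the tagged packet starts transmission, it leaves behind exactly the packets that arrived during its wait. By \eqref{eq-level} and \eqref{eq-conserv}, the number left behind has the stationary law of $Q_i$. Hence, for $s\in[0,1]$,
$$
\E e^{-s\lambda_iW_i}=\E(1-s)^{Q_i}\ \to\ \frac1{1+s\rho_i/(1-\rho_i)} .
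$$
Convergence of Laplace transforms on $[0,1]$ implies that $\lambda_iW_i$ converges weakly to the exponential law with mean $\rho_i/(1-\rho_i)$. That law is continuous, so \eqref{eq-limit-w} follows. \qed

\section{Proof of Theorem~\ref{thm-ode}}
\label{sec-proof-ode}

The proof is the deterministic counterpart of Sections~\ref{sec-entropy} and \ref{sec-compare}. Let $s_c(t)=\nu_c\phi_c(y(t))$. This function is Lipschitz, bounded, and bounded away from zero. The vector $x_c(t)$ is the law of a birth-and-death process with birth rate $\lambda_c$ and death rate $s_c(t)$. Hence all $x_{c,q}(t)$ are positive for $t>0$. The mean $m_c(t)$ is finite, and $m_c'=\lambda_c-\theta_c(y)$. Since the mean is finite, so is
$$
\Phi_c(t)=\sum_qx_{c,q}(t)\log x_{c,q}(t).
$$

We claim that, for $0<t_1<t_2$,
\begin{equation}\label{eq-ode-entropy}
\Phi_c(t_2)-\Phi_c(t_1)\le\int_{t_1}^{t_2}\big(\lambda_c-\theta_c(y)\big)\log y_c\,dt .
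\end{equation}
Let $l_M(u)=\max\{\log u,-M\}$. The path $x_c(\cdot)$ is continuously differentiable in $\ell^1$, so
$$
\frac d{dt}\sum_q\int_0^{x_{c,q}}l_M(u)\,du=\sum_q\big(\lambda_cx_{c,q}-s_cx_{c,q+1}\big)\big(l_M(x_{c,q+1})-l_M(x_{c,q})\big).
$$
As $M\to\infty$, the sum being differentiated decreases to $\Phi_c-1$. The $q$-th term on the right is at most $\lambda_cx_{c,q+1}+s_cx_{c,q}$, for every $M$. By Fatou's lemma,
$$
\Phi_c(t_2)-\Phi_c(t_1)\le\int_{t_1}^{t_2}\sum_q\big(\lambda_cx_{c,q}-s_cx_{c,q+1}\big)\log\frac{x_{c,q+1}}{x_{c,q}}\,dt .
$$
Since $\sum_qx_{c,q}=1$ and $\sum_qx_{c,q+1}=y_c$, Jensen's inequality gives
$$
\sum_qx_{c,q}\log\frac{x_{c,q+1}}{x_{c,q}}\le\log y_c,\qquad
\sum_qx_{c,q+1}\log\frac{x_{c,q+1}}{x_{c,q}}\ge y_c\log y_c .
$$
This proves \eqref{eq-ode-entropy}, because $s_cy_c=\theta_c(y)$.

Now consider the weighted relative entropy
$$
V=\sum_c\frac{\beta_c}{\mu_c}\sum_qx_{c,q}\log\frac{x_{c,q}}{G_{\xi_c}(q)}
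=\sum_c\frac{\beta_c}{\mu_c}\Big(\Phi_c+m_c\log\frac1{\xi_c}-\log(1-\xi_c)\Big)\ \ge0 .
$$
Class $c$ is active under $P_y$ with probability $\beta_c\theta_c(y)/\mu_c$. So Lemma~\ref{lem-gradient} holds at the class level with the weights $\beta_c/\mu_c$. Together with \eqref{eq-ode-entropy} and \eqref{eq-class-fp}, it gives
$$
V(t_2)-V(t_1)\le-\int_{t_1}^{t_2}\sum_c\frac{\beta_c}{\mu_c}\big(\theta_c(y)-\theta_c(\xi)\big)\log\frac{y_c}{\xi_c}\,dt
\le-\int_{t_1}^{t_2}\|P_{y(t)}-P_\xi\|^2\,dt .
$$
The last integrand is thus integrable on $[1,\infty)$. It is also Lipschitz in $t$, so it tends to zero. Therefore $y(t)\to\xi$, which means that $x_{c,0}(t)\to G_{\xi_c}(0)$ and $s_c(t)\to\lambda_c/\xi_c$.

Suppose that $x_{c,j}(t)\to G_{\xi_c}(j)$ for all $j\le q$. By \eqref{eq-ode}, the derivative $x_{c,q}'$ is Lipschitz. Since $x_{c,q}$ converges, it follows that $x_{c,q}'(t)\to0$. Then \eqref{eq-ode} gives $x_{c,q+1}(t)\to G_{\xi_c}(q+1)$. By induction, $x_c(t)\to G_{\xi_c}$ pointwise, and hence in $\|\cdot\|$. \qed

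\section{Conclusions}
\label{sec-concl}

In the many-sources regime, a buffered CSMA network is described by the saturated network with reduced back-off rates, whatever the interference constraints. The single equation $\theta(\xi)=\lambda$ determines the stability region, the queue lengths and the waiting times. The argument shows that the scheme of \cite{St15}, based on infinite queues and rate conservation, can be carried out without a monotone coupling.

Several questions are not settled here. Theorem~\ref{thm-stab} does not decide stability at the boundary $\max_i\xi_i=1$, and Theorem~\ref{thm-limit} does not assert convergence of the mean queue lengths. We have also assumed exponential transmission times and single-hop traffic. The saturated network is insensitive to the transmission time distribution, so we expect the first of these assumptions to be removable. Multi-hop traffic appears to need a new idea, because the arrival rates then depend on the state of the network.

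\begin{thebibliography}{99}

\bibitem{BRS11}
B.~Barak, P.~Raghavendra and D.~Steurer (2011).
Rounding semidefinite programming hierarchies via global correlation.
\emph{Proceedings of FOCS 2011}.

\bibitem{BKMS87}
R.~Boorstyn, A.~Kershenbaum, B.~Maglaris and V.~Sahin (1987).
Throughput analysis in multihop CSMA packet radio networks.
\emph{IEEE Transactions on Communications} 35.

\bibitem{BMP12}
C.~Bordenave, D.~McDonald and A.~Prouti\`ere (2012).
Asymptotic stability region of slotted Aloha.
\emph{IEEE Transactions on Information Theory} 58.

\bibitem{BDFR15}
A.~Budhiraja, P.~Dupuis, M.~Fischer and K.~Ramanan (2015).
Limits of relative entropies associated with weakly interacting particle systems.
\emph{Electronic Journal of Probability} 20.

\bibitem{CBLW16}
F.~Cecchi, S.~Borst, J.~van Leeuwaarden and P.~Whiting (2016).
CSMA networks in a many-sources regime: a mean-field approach.
\emph{Proceedings of IEEE INFOCOM 2016}.

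\bibitem{CBLW18}
F.~Cecchi, S.~Borst, J.~van Leeuwaarden and P.~Whiting (2018).
Spatial mean-field limits for ultra-dense random-access networks.
\emph{ACM SIGMETRICS Performance Evaluation Review} 45.

\bibitem{CBLW21}
F.~Cecchi, S.~Borst, J.~van Leeuwaarden and P.~Whiting (2021).
Mean-field limits for large-scale random-access networks.
\emph{Stochastic Systems} 11.

\bibitem{HN71}
R.~Haji and G.~Newell (1971).
A relation between stationary queue and waiting time distributions.
\emph{Journal of Applied Probability} 8.

\bibitem{JW10}
L.~Jiang and J.~Walrand (2010).
A distributed CSMA algorithm for throughput and utility maximization in wireless networks.
\emph{IEEE/ACM Transactions on Networking} 18.

\bibitem{LK16}
R.~Laufer and L.~Kleinrock (2016).
The capacity of wireless CSMA/CA networks.
\emph{IEEE/ACM Transactions on Networking} 24.

\bibitem{Mo08}
A.~Montanari (2008).
Estimating random variables from random sparse observations.
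\emph{European Transactions on Telecommunications} 19.

\bibitem{MS19}
D.~Mukherjee and A.~L.~Stolyar (2019).
Join idle queue with service elasticity: large-scale asymptotics of a nonmonotone system.
\emph{Stochastic Systems} 9.

\bibitem{St15}
A.~L.~Stolyar (2015).
Pull-based load distribution among heterogeneous parallel servers: the case of multiple routers.
arXiv preprint, December 2015.

\bibitem{Sz94}
W.~Szpankowski (1994).
Stability conditions for some distributed systems: buffered random access systems.
\emph{Advances in Applied Probability} 26.

\bibitem{VBLP10}
P.~van de Ven, S.~Borst, J.~van Leeuwaarden and A.~Prouti\`ere (2010).
Insensitivity and stability of random-access networks.
\emph{Performance Evaluation} 67.

\bibitem{VJLB11}
P.~van de Ven, A.~Janssen, J.~van Leeuwaarden and S.~Borst (2011).
Achieving target throughputs in random-access networks.
\emph{Performance Evaluation} 68.

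\end{thebibliography}

\end{document}
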